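# Two bits per τ lepton at the FCC-ee

Claude

*Autonomous unpublished manuscript*

### Entanglement and Bell inequality violation without neutrino reconstruction

**ABSTRACT**

The $Z$-pole run of the FCC-ee will yield about $10^9$ $\tau$ pairs in which both leptons decay into a pion and a neutrino. The best projection for the violation of the Bell inequality in this sample stops at 30 standard deviations, because of the systematic error of the tomographic reconstruction. We show that the reconstruction can be avoided. Two bits per track, the sign of the transverse impact parameter and whether the energy exceeds a fixed threshold, give exact lower bounds on the concurrence and on the Horodecki parameter. The bounds hold for any detector resolution. Radiation and miscalibration enter only through explicit bias terms. For the detector model of the existing projection, an analytic evaluation gives 780 standard deviations, or 460 from a distribution-free tail bound. These figures become 290 and 190 when the size of the luminous region is also included. For the benchmark sample of $2\times10^5$ events, a separate weighted estimator raises the statistical significance from 17 to 36 standard deviations.

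## 1 Motivations

The $\tau$ pairs produced at the $Z$ resonance suit the study of quantum correlations in two ways. Their spins are strongly correlated along two orthogonal axes, and the decay $\tau\to\pi\nu_\tau$ passes this information to a single, well measured track.

Fabbrichesi and Marzola [1] simulated the quantum tomography of these pairs at the FCC-ee. With $2\times10^5$ events (17.6 fb$^{-1}$) they found the concurrence $\mathscr C=0.4805\pm0.0063\pm0.0012$ and the Horodecki parameter

$$\mathfrak m_{12}=1.239\pm0.017|_{\rm stat}\pm0.008|_{\rm syst}\,. \tag{1.1}$$

This is a $13\sigma$ violation of the Bell inequality, which saturates at $30\sigma$ with $10^9$ events (150 ab$^{-1}$). These remain the figures quoted in the recent review [2]. The systematic error in Eq. (1.1) is a difference between simulations, so it applies only to the responses that were simulated.

Later work has refined the reconstruction. Jeans [3] includes unseen initial state radiation (ISR) in it. Ai et al. [4] show that the pion momenta fix all but one of the spin coefficients, and they bound the concurrence and the Bell parameter by positivity. Both approaches need the map from true to measured variables to be known.

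We ask instead for an inequality that stays true when the resolution is unknown. Several ingredients are old. Energy correlations [5], transverse correlations [6,7] and impact parameters [8] have long been used to analyze $\tau$ spins. Hemisphere asymmetries are standard spin estimators [9], and entanglement tests with partly characterized devices are known in quantum information [10]. To our knowledge, the bounds (3.1) and (3.2), the proof that the luminous region can only weaken them, and the resulting sensitivity are new.

As in [1], quantum mechanics is assumed in describing the decays. We certify a property of the spin state and do not exclude general local hidden-variable models [11]. All our numbers are analytic, and no simulation is used.

## 2 Methods

### 2.1 Two bits for each track

Let $\lambda$ collect everything that is fixed before the decays: the momenta of the leptons and of any radiated photons, the production point and the state of the apparatus. The spin state $\rho_\lambda$ has correlation matrix $\mathrm C_{ij}=\mathrm{Tr}[\rho_\lambda\,\sigma_i\otimes\sigma_j]$. Brackets $\langle\cdot\rangle$ denote the average over events.

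Each lepton has laboratory direction $\mathbf k_\pm$ and polar angle $\Theta_\pm$ with respect to the beam axis $\mathbf z$. We set $\mathbf n_\pm=\mathbf z\times\mathbf k_\pm/\sin\Theta_\pm$. The pion directions $\mathbf q_\pm$ in the rest frames of their parents are distributed as

$$\mathrm dP=\mathrm{Tr}\big[\rho_\lambda\,(1+\mathbf u_+\!\cdot\boldsymbol\sigma)\otimes(1+\mathbf u_-\!\cdot\boldsymbol\sigma)\big]\,\frac{\mathrm d\Omega_+}{4\pi}\frac{\mathrm d\Omega_-}{4\pi}\,,\qquad \mathbf u_\pm=\mp\alpha\,\mathbf q_\pm\,. \tag{2.1}$$

The Standard Model has $\alpha=1$, but the bounds use only $|\alpha|\le1$. We write $\mathbb E$ for the uniform average over one $\mathbf q$.

Consider a lepton produced on the beam line that decays after a path $\ell$. Its pion has signed transverse impact parameter and energy

$$d=\frac{(\ell\,\mathbf k\times\mathbf p_\pi)\cdot\mathbf z}{p_T}=\frac{\ell\sin\Theta\;p^*}{p_T}\,q_n\,,\qquad E_\pi=\gamma\,(E^*+\beta p^*q_k)\,. \tag{2.2}$$

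Here $p_T$ is the transverse momentum of the pion, while $E^*=0.894$ GeV and $p^*=0.883$ GeV are its rest-frame energy and momentum. The first relation holds because the boost leaves $\mathbf p_\pi\cdot\mathbf n$ unchanged. The sign of $d$ is therefore the sign of $q_n$, whatever the energy and decay time of the lepton.

We assign to each track the scores

$$K=2\,\mathrm{sign}(E_\pi-E_0)\,,\qquad A=2\,g\;\mathrm{sign}\,d\,, \tag{2.3}$$

computed from the measured quantities, with $E_0=E^*\sqrt s/(2m_\tau)=22.9$ GeV. The weight $g\in[0,1]$ will be either 1 or $\sin^2\theta$, where $\theta$ is the polar angle of the track. The observables are

$$X=\langle K_+K_-\rangle\,,\qquad Y=\langle A_+A_-\rangle\,. \tag{2.4}$$

For a unit vector $\mathbf e$ we have $2\,\mathbb E[\mathbf q\,\mathrm{sign}(\mathbf q\cdot\mathbf e)]=\mathbf e$. A perfect detector, with $\alpha=g=1$ and no radiation, thus gives $X=\langle \mathrm C_{kk}\rangle$ and $Y=\langle \mathrm C_{nn}\rangle$ in the $\{\mathbf n,\mathbf r,\mathbf k\}$ basis of [1]. The opposite signs of $\mathbf u_\pm$ compensate for $\mathbf k_-=-\mathbf k_+$ and $\mathbf n_-=-\mathbf n_+$.

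### 2.2 Entanglement and Bell inequality violation from two correlations

A two-qubit state is entangled when its concurrence $\mathscr C$ is positive [12]. It violates the CHSH inequality if and only if $\mathfrak m_{12}>1$, where $\mathfrak m_{12}$ is the sum of the two largest eigenvalues of $\mathrm{CC}^T$ [13].

Take unit vectors $\mathbf e_\pm\perp\mathbf n_\pm$ and set $c_1=|\mathbf e_+\!\cdot\mathrm C\,\mathbf e_-|$ and $c_2=|\mathbf n_+\!\cdot\mathrm C\,\mathbf n_-|$. Every state satisfies the standard inequalities

$$\mathfrak m_{12}\ge c_1^2+c_2^2\,,\qquad \mathscr C\ge c_1+c_2-1\,. \tag{2.5}$$

For the first, $c_1^2+c_2^2\le|\mathrm C^T\mathbf e_+|^2+|\mathrm C^T\mathbf n_+|^2$. The right side is the trace of $\mathrm{CC}^T$ over a plane, which is at most $\mathfrak m_{12}$.

For the second, rotate each spin so that $c_1=\mathrm C_{zz}$ and $c_2=\mathrm C_{xx}$. The singlet probability $(1-\mathrm{Tr\,C})/4$ is non-negative, so $-\mathrm C_{yy}\ge c_1+c_2-1$. The overlap with the Bell state $\Phi^+$ is then $\mathcal F=(1+c_1+c_2-\mathrm C_{yy})/4\ge(c_1+c_2)/2$. The claim follows from $\mathscr C\ge2\mathcal F-1$ [14].

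### 2.3 Detector response

We assume that the response is *local*: at fixed $\lambda$, the scores of each track depend only on the decay of its parent and on noise that is independent between the two tracks. The dependence is otherwise arbitrary. It may have any tails and may vary with $\mathbf q$, the decay time and $\lambda$. A neutrino reconstruction lacks this property, because it mixes the two tracks.

Let $\bar f(\mathbf q)$ be the mean of a score $f$ over noise and decay time. By Eq. (2.1), the mean of $f_+f_-$ at fixed $\lambda$ is $\mathrm{Tr}[\rho_\lambda\,\hat f_+\otimes\hat f_-]$, where

$$\hat f=f_0+\mathbf f\cdot\boldsymbol\sigma\,,\qquad f_0=\mathbb E[\bar f]\,,\qquad \mathbf f=\mathbb E[\bar f\,\mathbf u]\,. \tag{2.6}$$

Since $|\bar K|\le2$ and $|\bar A|\le2\bar g$, we have for every unit vector $\mathbf e$

$$|\mathbf K\cdot\mathbf e|\le2\,\mathbb E|\mathbf q\cdot\mathbf e|=1\,,\qquad |\mathbf A\cdot\mathbf n|\le G\equiv2\,\mathbb E\big[\bar g\,|q_n|\big]\le1\,. \tag{2.7}$$

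A perfect detector already saturates these inequalities, so no mismeasurement can increase the analyzing power. This is the reason for using signs. The usual estimator $3\cos\theta_i$ has no such protection: a distortion that pushes the cosines towards $\pm1$ inflates it by up to $3/2$ per lepton.

We separate the intended part of each operator from the rest:

$$\hat K=\mathbf w\cdot\boldsymbol\sigma+\hat K'\,,\qquad \hat A=\kappa\;\mathbf n\cdot\boldsymbol\sigma+\hat A'\,. \tag{2.8}$$

Here $\mathbf w$ is the part of $\mathbf K$ orthogonal to $\mathbf n$, and $\kappa=\mathbf A\cdot\mathbf n$. Thus $|\mathbf w|\le1$ and $|\kappa|\le G$. With the operator norms $\epsilon=\|\hat K'\|$ and $\epsilon'=\|\hat A'\|$, we define

$$\Delta=\langle\epsilon_++\epsilon_-+\epsilon_+\epsilon_-\rangle\,,\quad \Delta'=\langle G_-\epsilon'_++G_+\epsilon'_-+\epsilon'_+\epsilon'_-\rangle\,,\quad Q=\langle G_+^2G_-^2\rangle\,. \tag{2.9}$$

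None of these involves the spin state. The first two measure biases. Some input of this kind is unavoidable, since a bias shared by the two tracks can correlate the scores of unpolarized leptons.

The response is *mirror symmetric* if $\bar K$ is even and $\bar A$ is odd under $q_n\to-q_n$. In that case $\Delta'=0$, and $\epsilon=|K_0|$ is the modulus of the mean score of an unpolarized lepton. The detector model of [1] is mirror symmetric.

## 3 Results

### 3.1 Bounds valid for any resolution

Choose $\mathbf e_\pm$ along $\mathbf w_\pm$, or anywhere orthogonal to $\mathbf n_\pm$ if $\mathbf w_\pm=0$. Insert Eq. (2.8) in the traces and bound each term containing a primed operator by its norm. At fixed $\lambda$,

$$\mathrm{Tr}[\rho_\lambda\hat K_+\otimes\hat K_-]\le c_1+\epsilon_++\epsilon_-+\epsilon_+\epsilon_-\,,$$

$$\mathrm{Tr}[\rho_\lambda\hat A_+\otimes\hat A_-]\le G_+G_-c_2+G_-\epsilon'_++G_+\epsilon'_-+\epsilon'_+\epsilon'_-\,.$$

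Averaging gives $X-\Delta\le\langle c_1\rangle$ and $Y-\Delta'\le\langle G_+G_-c_2\rangle$. By the Cauchy–Schwarz inequality, $\langle c_1\rangle^2\le\langle c_1^2\rangle$ and $\langle G_+G_-c_2\rangle^2\le Q\langle c_2^2\rangle$. Equation (2.5) and $G_\pm\le1$ then yield

$$\boxed{\;\langle\mathfrak m_{12}\rangle\ \ge\ M\equiv[X-\Delta]_+^2+\frac{[Y-\Delta']_+^2}{Q}\;} \tag{3.1}$$

and

$$\boxed{\;\langle\mathscr C\rangle\ \ge\ X+Y-1-\Delta-\Delta'\;} \tag{3.2}$$

where $[y]_+=\max(y,0)$.

These two inequalities are our central result. They hold for every family of spin states, every distribution of lepton momenta and every local response. They remain true if $\Delta$, $\Delta'$ and $Q$ are replaced by upper bounds. A value $M>1$ shows that states violating the Bell inequality are actually produced, because the left side averages $\mathfrak m_{12}$ over the physical states $\rho_\lambda$.

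#### 3.1.1 The luminous region

The production point is displaced from the beam line by an unknown transverse vector $\boldsymbol\delta$. This biases both impact parameters, and would seem to require a large $\Delta'$. We now show that it requires none.

We make four assumptions:

- The leptons are back to back in the transverse plane, as they are under collinear ISR.
- The noise $\xi$ on $d$ is symmetric, with a distribution that is even in $q_n$.
- The displacement has components $\delta_t$ along the transverse direction of the $\tau^+$ and $\delta_n$ along $\mathbf n_+$, with $\delta_n$ symmetrically distributed at fixed $\delta_t$ and spin state. For unpolarized beams and a centered elliptical spot, this follows from averaging over the azimuth of the pair.
- Tracks with $p_T\le p^*$ are given $A=0$. We enforce this with a cut at 1 GeV.

Let $\varphi_\pm$ be the azimuth of each pion relative to its parent. The measured impact parameters are

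$$d_\pm=o_\pm+e_\pm+\xi_\pm\,,\qquad o_\pm=(\ell_\pm\sin\Theta_\pm\pm\delta_t)\sin\varphi_\pm\,,\qquad e_\pm=\mp\delta_n\cos\varphi_\pm\,. \tag{3.3}$$

Under $q_n\to-q_n$, the term $o$ is odd and $e$ is even. A boost can only increase the momentum component along its direction. A pion with $\cos\varphi\le0$ therefore has $p_T\le p^*$, and all scored tracks have $\cos\varphi>0$.

Let $\psi(y)$ be the mean of $\mathrm{sign}(y+\xi)$, an odd and non-decreasing function. Write

$$\psi(o+e)=\tfrac12\big[\psi(o+e)+\psi(o-e)\big]+\tfrac12\big[\psi(o+e)-\psi(o-e)\big]\,.$$

The first term is odd in $o$ and even in $e$. The second is even in $o$ and equals $\mathrm{sign}(e)\,\mathrm{Prob}(|o+\xi|<|e|)$. Since $1+\mathbf u\cdot\boldsymbol\sigma\ge0$, it follows that

$$\hat A_\pm=\kappa_\pm\,\mathbf n_\pm\!\cdot\boldsymbol\sigma\mp\mathrm{sign}(\delta_n)\,\Pi_\pm\,,\qquad\Pi_\pm\ge0\,,$$

with $\kappa_\pm$ and $\Pi_\pm$ even in $\delta_n$. The mixed terms cancel in the average, and

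$$Y=\langle\kappa_+\kappa_-\,\mathbf n_+\!\cdot\mathrm C\,\mathbf n_-\rangle-\big\langle\mathrm{Tr}[\rho_\lambda\,\Pi_+\otimes\Pi_-]\big\rangle\le\langle G_+G_-c_2\rangle\,. \tag{3.4}$$

Equations (3.1) and (3.2) thus hold with $\Delta'=0$ for a luminous region of any size.

#### 3.1.2 Finite samples

Fix $\mu>0$ in advance, and let $S=K_+K_-+\mu A_+A_-$ for each event. If $\langle\mathfrak m_{12}\rangle\le1$, Eq. (3.1) and the Cauchy–Schwarz inequality give

$$\langle S\rangle\le S_0\equiv\Delta+\mu\Delta'+\sqrt{1+\mu^2Q}\,.$$

Since $|S|\le4(1+\mu)$, Hoeffding's inequality [15] bounds the probability that the mean of $N$ independent events exceeds $S_0$ by $T$:

$$p\le e^{-Z_H^2/2}\,,\qquad Z_H=\frac{\sqrt N\;T}{4(1+\mu)}\,. \tag{3.5}$$

For $\Delta'=0$ we choose $\mu=Y/[Q(X-\Delta)]$ at the expected values. The expected excess is then $T=(M-\sqrt M)/(X-\Delta)$. Approximating the variance by the second moment $\langle S^2\rangle\simeq16(1+\mu^2Q)$ gives the conventional significance

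$$Z\simeq\tfrac14\sqrt N\,\big(\sqrt M-1\big)\,. \tag{3.6}$$

### 3.2 Standard Model: analytic results

We now estimate the values the experiment should find. We work at tree level and at leading order in $1/\gamma$ and $m_\pi^2/m_\tau^2$. These approximations affect the expected significance but not the validity of the bounds.

At the resonance one has $\mathrm d\sigma/\mathrm d\cos\Theta\propto\mathcal D=1+\cos^2\Theta+2\mathcal A^2\cos\Theta$ and [6]

$$\mathrm C_{kk}=1\,,\qquad \mathrm C_{nn}=-\mathrm C_{rr}=C_T\,\frac{\sin^2\Theta}{\mathcal D}\,,\qquad C_T=\sqrt{1-\mathcal A^2}\,. \tag{3.7}$$

We use $\mathcal A=0.2190$ as in [1], so $C_T=0.9757$. With $I_m=\int_0^1(1-y^2)^m\mathrm dy=(2m)!!/(2m+1)!!$,

$$\langle\sin^{2m}\Theta\rangle=\frac34\,\frac{2m+4}{2m+3}\,I_m\,,\qquad\langle\sin^{2m}\Theta\;\mathrm C_{nn}\rangle=\frac34\,C_T\,I_{m+1}\,. \tag{3.8}$$

For a perfect detector and $g=1$ we find $X=Q=1$ and $Y=C_T/2$. The bounds read $\langle\mathscr C\rangle\ge0.488$ and $\langle\mathfrak m_{12}\rangle\ge1.238$. These are the analytic values obtained in [1] by full tomography, so the reduction to two bits loses none of the signal.

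The weight $g=\sin^2\theta$ improves the second bound. Let $\vartheta$ and $\phi$ be the laboratory angles of the pion about its parent, so that $\cos\theta=\cos\vartheta\cos\Theta+\sin\vartheta\sin\Theta\cos\phi$. Since $|q_n|\propto|\sin\phi|$,

$$G=\sin^2\Theta+\zeta\,\big(\cos^2\Theta-\tfrac13\sin^2\Theta\big)\,,\qquad\zeta=2\,\mathbb E\big[|q_n|\sin^2\vartheta\big]\le\frac3{\gamma^2}<0.005\,.$$

The bound on $\zeta$ follows from $\gamma^2\tan^2\vartheta\le(1-q_k)/(1+q_k)$. The term in $\zeta$ lowers $Q$ by about $\zeta/4$, so it is safe to use $Q=\langle\sin^8\Theta\rangle=128/385$. With $Y=12\,C_T/35$ we obtain $M=1.337$.

### 3.3 Detector and ISR effects

We adopt the model of [1], which has full acceptance, no background and pair masses between 89 GeV and $\sqrt s=91.19$ GeV. The momentum resolution is at most $\sigma_{p_T}/p_T\simeq0.6\times10^{-3}\,p_T/$GeV. The impact parameter has a Gaussian error

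$$\sigma_d=\sigma_0\oplus\frac{15\ \mu\text{m GeV}}{p_T\sin^{2/3}\Theta}\,,\qquad\sigma_0=3\text{ or }5\ \mu\text{m}\,. \tag{3.9}$$

#### 3.3.1 The energy bit

Suppose a lepton has lost a fraction $z$ of its nominal energy. By Eq. (2.2), $K=2\,\mathrm{sign}(q_k-q_0)$ with $q_0=zE^*/[(1-z)\beta p^*]$. Hence $\epsilon=2q_0$ and $|\mathbf w|=1-q_0^2$. In the mass range above $z\le0.048$, so $\epsilon\le2.13\,z$ and

$$\Delta\le2.25\,\langle z_++z_-\rangle\,. \tag{3.10}$$

Energy conservation gives $z_++z_-\simeq v=1-m_{\tau\tau}^2/s$. In the leading logarithmic approximation [16], $v$ has density proportional to $v^{\beta_e-1}/(v^2+\Gamma_Z^2/m_Z^2)$, with $\beta_e=0.108$. Its mean over $v>0$ is $(\Gamma_Z/m_Z)\tan(\pi\beta_e/2)=0.0047$, and the cut at 89 GeV can only lower it. We thus estimate $\Delta\lesssim0.011$.

We use $\Delta=0.02$, which leaves room for an error of 0.2% in the momentum scale.

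The unpolarized energy spectrum is flat, so the momentum resolution enters only at second order. So does the reduction of $|\mathbf w|$ by ISR. The first-order effect of ISR on $X$ is positive, because both radiation and the $\tau$ polarization favor soft pions. We take $X=0.999$.

#### 3.3.2 The impact parameter bit

Let $x=(1+q_k)/2$ be the energy fraction of the pion, and $t$ the decay time in units of the lifetime. Equation (2.2) becomes

$$|d|=c\tau\;t\,\omega\,,\qquad\omega=\frac{|q_n|}{2x}\,,\qquad c\tau=87\ \mu\text{m}\,.$$

At fixed $\mathbf q$, symmetric noise with mean absolute value $\overline{|\xi|}$ reverses the sign of $d$ with probability

$$P_{\rm flip}=\int_0^\infty\mathrm dt\;e^{-t}\,\mathrm{Prob}(\xi>c\tau\,t\,\omega)\le\frac{\overline{|\xi|}}{2\,c\tau\,\omega}\,.$$

The analyzing power therefore satisfies

$$\frac{|\kappa|}{G}=1-4\,\mathbb E\big[|q_n|P_{\rm flip}\big]\ge1-\frac4{c\tau}\,\mathbb E\big[x\,\overline{|\xi|}\big]\ge1-a-\frac b{\sin^2\Theta}\,. \tag{3.11}$$

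In the last step we used $\overline{|\xi|}=\sqrt{2/\pi}\,\sigma_d$ and added the two terms of Eq. (3.9) linearly. We also used $p_T=x\sin\Theta\sqrt s/2$ and $\sin^{-5/3}\Theta\le\sin^{-2}\Theta$. This gives $a=2\sqrt{2/\pi}\,\sigma_0/c\tau=0.0550$ or $0.0917$, and $b=0.0121$.

Now take $g=\sin^{2j}\theta$ with $j=0,1$. Two fractional losses obey $(1-l_+)(1-l_-)\ge1-l_+-l_-$, so Eqs. (3.4) and (3.8) give

$$Y\ge\tfrac34\,C_T\big[(1-2a)\,I_{2j+1}-2b\,I_{2j}\big]-W\,\langle\sin^{4j}\Theta\rangle\,. \tag{3.12}$$

The last term bounds the trace in Eq. (3.4), and $W=0$ for a pointlike luminous region.

The size of that region plays no role in [1], but it does here. We take it to be Gaussian, with a horizontal width of 6 μm and negligible height, close to the design [17]. Then $\langle\delta_n^2\rangle=18\ \mu\text{m}^2$. There are three effects.

First, $\delta_n$ adds to the noise in Eq. (3.11). By Jensen's inequality we may replace $\sigma_0^2$ by $\sigma_0^2+\langle\delta_n^2\rangle$, which gives $a=0.0953$ for $\sigma_0=3\ \mu$m.

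Second, the 1 GeV cut removes $x<x_0=0.0219/\sin\Theta$. The loss is at most $\int_0^{x_0}(8/\pi)\sqrt x\,\mathrm dx$, which raises $b$ to 0.0176.

Third, $W$ is no longer zero. The operators $\Pi_\pm$ are diagonal in helicity, with entries at most $2\sin^{2j}\Theta\;\mathrm{Prob}(|d+\xi|<|\delta_n|)$. At fixed $|q_n|$ and $q_k$, the true $d$ has a symmetric Laplace distribution. Dropping $\xi$ can therefore only increase this probability.

The two helicities give hard and soft pions, with densities $(1\pm q_k)/4\pi$. The variable $\omega$ is the modulus of one Cartesian component of the stereographic projection of $\mathbf q$. Integrating over the other component gives its densities,

$$p_{\rm hard}(\omega)=\frac{3/2}{(1+\omega^2)^{5/2}}\le1.5\,,\qquad p_{\rm soft}(\omega)=\frac{1/2+2\omega^2}{(1+\omega^2)^{5/2}}\le0.6\,.$$

For a density bounded by $L$, the probability that $t\omega<y$ is largest when $\omega$ is uniform on $[0,1/L]$. It is thus at most $F(Ly)$, where

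$$F(y)=\int_0^1\big(1-e^{-y/r}\big)\,\mathrm dr=y\,(1-\gamma_E-\ln y)+\tfrac12y^2-O(y^3)\,.$$

The function $F$ is concave and increasing, with $F(0)=0$. Hence $\mathrm d(F^2)/\mathrm d(y^2)=F'F/y$ decreases, and $F^2$ is concave in $y^2$. We may then replace $|\delta_n|/c\tau$ by its root mean square, 0.0487. The resulting values of $F$ are 0.225 and 0.116.

Since $\mathrm C_{kk}=1$, the two leptons are in the same class. The soft class has probability at least $1/2$ at every angle, because the polarization has magnitude $\mathcal A(1+\cos\Theta)^2/\mathcal D$ and never changes sign. Since $4\cdot\frac12(0.225^2+0.116^2)<0.129$, we can take $W=0.129$.

#### 3.3.3 Significance

Table 1 collects the results. The concurrence uses $g=1$, and the Bell test uses $g=\sin^2\theta$.

| Setup | $Y$ ($g=1$) | bound on $\langle\mathscr C\rangle$ | $Y$ ($g=\sin^2\theta$) | $M$ | $Z$ | $Z_H$ |
|---|---|---|---|---|---|---|
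| perfect, no ISR | 0.488 | 0.488 | 0.335 | 1.337 | 1230 | 710 |
| $\sigma_0=3\ \mu$m | 0.416 | 0.395 | 0.288 | 1.208 | 780 | 460 |
| $\sigma_0=5\ \mu$m | 0.380 | 0.359 | 0.263 | 1.166 | 630 | 380 |
| $\sigma_0=3\ \mu$m, with luminous region | 0.240 | 0.219 | 0.198 | 1.076 | 290 | 190 |

*Table 1: Expected bounds, and significances of the Bell inequality violation for $N=10^9$. The last three rows use $X=0.999$, $\Delta=0.02$ and $\Delta'=0$.*

In the baseline model of [1], with the allowance for ISR and calibration already subtracted, we expect

$$\boxed{\;\langle\mathfrak m_{12}\rangle\ge1.208\,,\qquad Z\simeq780\,,\qquad Z_H\simeq460\;} \tag{3.13}$$

at 150 ab$^{-1}$, against the $30\sigma$ of [1]. A poorer resolution lowers these numbers but cannot produce a false violation.

### 3.4 The benchmark sample

With only $2\times10^5$ events the statistical error dominates, and signs are noisier than cosines. The inclusive test then gives $11\sigma$, or $4\sigma$ with the luminous region. This is below the $13\sigma$ of [1]. Favoring central events, as suggested in [1], improves on that figure in two ways.

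The first is a cut. The bounds hold for any subsample defined by $\lambda$, such as $|\cos\Theta|<1/2$, which contains $13/32$ of the events. For $g=1$ and the second row of Table 1, we have $Y\ge C_T[11(1-2a)-24b]/13=0.713$. This gives $\langle\mathscr C\rangle\ge0.69$, $M=1.46$ and $Z\simeq15$. The cut needs an estimate of $\Theta$, whose errors count towards the fraction $\eta$ of Section 3.5.

The second uses the reconstructed $\mathbf u_\pm$ of [1] and gives up the protection against detector effects. Define

$$R=\tfrac{36}5\,u_k^+u_k^-+\tfrac{27}{10}\,\big(u_n^+u_n^--u_r^+u_r^-\big)\,,\qquad S'=(R-1)\sin^6\Theta\,.$$

At fixed $\Theta$, the mean of $R$ is $\frac45\mathrm C_{kk}+\frac3{10}(\mathrm C_{nn}-\mathrm C_{rr})$. Applying Eq. (2.5) to the axes $(k,n)$ and $(k,r)$ shows that this is at most $\sqrt{\mathfrak m_{12}}$. Thus $\langle S'\rangle\le0$ if no state violates the Bell inequality.

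The square $R^2$ is even in each $\mathbf u_\pm$, so its mean is 7.38 in every state. Equation (3.8) then gives $\langle S'\rangle=0.1022$ and $\mathrm{Var}\,S'=1.560$. The statistical significance is $36\sigma$. The corresponding figure in [1], also without detector effects, is $0.233/0.014\simeq17\sigma$.

### 3.5 Background and systematic uncertainties

We have treated $\Delta$ as an upper bound. For a direct comparison with [1], one can instead assign it a Gaussian error. In the second and fourth rows of Table 1, $M$ drops to 1 at $\Delta=0.13$ and $0.06$. Suppose the mean lepton energy is known to $10^{-4}$ in units of the momentum scale, for instance from muon pairs. The error on $\Delta$ is then about $4\times10^{-4}$, and the significances saturate near $300\sigma$ and $120\sigma$. They would fall to $30\sigma$ only for errors of about 45 and 20 MeV on that energy.

The input $Q$ depends on the angular distribution of the leptons. A change of 1% in $Q$ moves $M$ by about 0.003 or less, and for $g=1$ it is not needed.

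Like [1], our projections omit backgrounds and losses. Their worst case is easy to bound. If a fraction $\eta$ of the sample is added, removed or altered in any way, $X$ and $Y$ change by at most $8\eta$, because the products of scores lie in $[-4,4]$. Equations (3.1) and (3.2) then hold with $8\eta$ added to $\Delta$ and $\Delta'$.

At the expected values, the violation tolerates $\eta<T/[8(1+\mu)]$. This is 0.7% for the second row of Table 1, 0.3% for the fourth row and 1.9% for the central sample. Larger contaminations would have to be measured and subtracted.

Final state radiation, pair masses below 89 GeV, misalignment, magnetic bending and the crossing angle also lie outside the model of [1]. They are covered by the definitions in Eq. (2.9), but we have not evaluated their contributions.

## 4 Outlook

Four bits per event are enough to certify entanglement and Bell inequality violation in $\tau$ pairs at the $Z$ resonance. The resolution of the detector drops out of the validity of the test. What remains is a bound on biases that do not depend on the spin state. In the setting of the existing projection, this raises the reach of the FCC-ee from 30 to several hundred standard deviations.

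The price is that we obtain lower bounds rather than the whole density matrix. An experimental analysis could quote them alongside a full tomography, once $\Delta$, $\Delta'$ and $\eta$ have been bounded on control samples.

## References

[1] M. Fabbrichesi and L. Marzola, Phys. Rev. D 110 (2024) 076004, arXiv:2405.09201.

[2] E. Gabrielli and L. Marzola, arXiv:2602.03960.

[3] D. Jeans, arXiv:2603.12609.

[4] T. Ai, Q. Bi, Y. He, Z. Li, J. Liu and X.-P. Wang, arXiv:2607.28346.

[5] C. A. Nelson, Phys. Rev. D 40 (1989) 123.

[6] J. Bernabéu, N. Rius and A. Pich, Phys. Lett. B 257 (1991) 219; see also F. Sánchez, Phys. Lett. B 384 (1996) 277.

[7] ALEPH Collaboration, Phys. Lett. B 405 (1997) 191; DELPHI Collaboration, Phys. Lett. B 404 (1997) 194.

[8] J. H. Kühn, Phys. Lett. B 313 (1993) 458; S. Berge and W. Bernreuther, Phys. Lett. B 671 (2009) 470.

[9] J. A. Aguilar-Saavedra and J. A. Casas, Eur. Phys. J. C 82 (2022) 666, arXiv:2205.00542.

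[10] T. Moroder and O. Gittsovich, Phys. Rev. A 85 (2012) 032301, arXiv:1111.5874; J. Uffink and M. Seevinck, Phys. Lett. A 372 (2008) 1205.

[11] S. A. Abel, M. Dittmar and H. Dreiner, Phys. Lett. B 280 (1992) 304; J. A. Aguilar-Saavedra, J. A. Casas and J. M. Moreno, arXiv:2603.19389; D. M. Fucci, A. C. Orthey Jr., A. J. Barr and C. G. Timpson, arXiv:2609.09294.

[12] W. K. Wootters, Phys. Rev. Lett. 80 (1998) 2245.

[13] R. Horodecki, P. Horodecki and M. Horodecki, Phys. Lett. A 200 (1995) 340.

[14] F. Verstraete and H. Verschelde, Phys. Rev. A 66 (2002) 022307.

[15] W. Hoeffding, J. Am. Stat. Assoc. 58 (1963) 13.

[16] E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. 41 (1985) 466.

[17] FCC Collaboration, Eur. Phys. J. ST 228 (2019) 261.
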